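\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithmic}
\usepackage[boxed]{algorithm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Test}{\textnormal{Test}}

\title{A Short Proof of the Distributed Minimum Cut Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su showed that a cut of weight at most $1+\epsilon$ times the minimum can be found in $\tilde O(D+\sqrt n)$ rounds of the \textsf{CONGEST} model. His proof and its successors combine Karger's cut sampling theorem with the theory of greedy tree packings. We give a proof that uses neither. The algorithm draws sparse random batches of edges and passes each batch along a row of forests, each of which keeps the edges it can. A one-page argument shows that either some component becomes a nearly minimum cut, or some forest becomes a spanning tree with exactly one edge in a minimum cut. Apart from broadcasting, the only distributed algorithm we import is one for minimum spanning trees.
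\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and edge weights $w(e)\in\{1,\dots,W\}$, where $W=n^{O(1)}$. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. The minimum cut problem asks for a set $\emptyset\ne S\ne V$ that minimizes $w(\partial S)$, and we write $\lambda$ for the minimum. In the \textsf{CONGEST} model, the vertices are processors with distinct $O(\log n)$-bit identifiers, and each knows the weights of its own edges. In one round, $O(\log n)$ bits can cross each edge, whatever its weight. At the end, every vertex must know whether it lies in $S$. We write $D$ for the unweighted diameter of $G$.

Das Sarma et al.~\cite{DS12} proved that approximating $\lambda$ takes $\tilde\Omega(D+\sqrt n)$ rounds, and Ghaffari and Kuhn~\cite{GK13} achieved ratio $2+\epsilon$ in $\tilde O(D+\sqrt n)$ rounds. Su~\cite{Su14} achieved ratio $1+\epsilon$ in $O(\epsilon^{-17}\log^{11}n\,(D+\sqrt n\log^*n))$ rounds, and Nanongkai~\cite{Nan14} independently obtained a similar result. Both use Karger's sampling theorem~\cite{Karger94} to make $\lambda$ small. They then apply Thorup's theorem~\cite{Thorup07} that a greedy packing of $\tilde O(\lambda^7)$ trees contains a tree with only one edge in some minimum cut.

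The simplest proof we know of is that of Nanongkai and Su~\cite{NS14}, who reduced the time to $O(\epsilon^{-5}\log^3n\,(D+\sqrt n\log^*n))$. It needs the sampling theorem, the Nash-Williams--Tutte theorem, Thorup's ideal edge loads, and the convergence of greedy packings to those loads. It also needs a recursion on contracted graphs and a distributed computation of least common ancestors. Later work has sharpened Thorup's packing theorem~\cite{dVC25,AK25}, but the number of trees still grows with $\lambda$, so sampling is still required. The exact algorithms of~\cite{DEMN21,GZ22} also start from sampling and tree packing, and then face the harder task of searching the cuts that contain two edges of a tree.

We prove Su's theorem, with a better bound than the original one, without any of these ingredients. Throughout, \emph{w.h.p.} means with probability at least $1-n^{-a}$, for any constant $a$ fixed in advance.

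\begin{theorem}\label{thm:main}
For every $0<\epsilon\le1$, there is a \textsf{CONGEST} algorithm that w.h.p.\ finds a cut of weight at most $(1+\epsilon)\lambda$ in $O(\epsilon^{-7}\log^4n\,(D+\sqrt n\log n))$ rounds.
\end{theorem}

We keep $k=\Theta(\epsilon^{-2}\log n)$ forests. A sparse random batch of edges is offered to the first forest, the edges it cannot use are offered to the second, and so on. If a component ever defines a nearly minimum cut, we are done. If not, the batches hit the boundary of each component slightly more often than they hit a fixed minimum cut. One edge serves at most two components, so spanning trees are completed at slightly more than half the rate at which edges of the minimum cut arrive. Hence some tree receives only one of those edges. All cuts are weighed in $G$ itself, so we never need a sample that preserves every cut.

Several ideas are borrowed. With a single forest, the process is the random layering of Ghaffari and Kuhn~\cite{GK13}, which yields an $O(1/\epsilon)$-approximation with probability $\Omega(n^{-\epsilon})$. The alternative between a light component and a tree that crosses once appears for greedy packings in~\cite{NS14,dVC25}, and builds on~\cite{Matula93,Karger00,Thorup07}. Putting each edge in the first forest that accepts it gives the forest decomposition of Nagamochi and Ibaraki~\cite{NI92}. Janson and Sorkin~\cite{JS22} studied this rule for random edges of the complete graph. Karger~\cite{Karger98} showed that a random sample contains nearly the expected number of disjoint spanning trees, and he combined sampling with greedy packing; Lemma~\ref{lem:light} is a relative of that result. To weigh cuts we use the estimator of Alon, Matias and Szegedy~\cite{AMS99}, arranged so that internal edges cancel as in~\cite{PT11,AGM12}. We evaluate it by splitting a forest into shallow pieces, as in~\cite{KP98,Thu97,Su14,NS14}. Our contribution is the direct analysis of the row of forests, which replaces both the sampling theorem and the packing theory.

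\section{Distributed Minimum Cut Approximation}

Since $\lambda<nW$ is an integer, any $\epsilon\le1/(nW)$ asks for an exact minimum cut. We may therefore assume $\epsilon\ge1/(nW)$. For a sufficiently large constant $c$, set
\[
\rho=(1+\epsilon)^{1/8},\qquad \delta=\rho-1,\qquad k=\lceil c\,\delta^{-2}\ln n\rceil .
\]
Then $\epsilon/16\le\delta\le\epsilon/8$, and $k$ is polynomially bounded in $n$. We use the Chernoff bound in the following form: if $X$ is a sum of independent $0/1$ variables with $\E[X]\le\mu$, then $\Pr[X\ge(1+\eta)\mu]\le e^{-\eta^2\mu/3}$ for $0<\eta\le1$.

Every forest has vertex set $V$ and is identified with its edge set. A \emph{candidate} of a forest $F$ is a vertex set $S\ne V$ that is a component of $F$, or of $F-e$ for some $e\in F$. There are at most $3n$ candidates. A set $\emptyset\ne S\ne V$ is \emph{light} if $w(\partial S)\le\rho^5\lambda$.

Algorithm~\ref{alg:main} calls a subroutine $\Test(F)$, given in Section~\ref{sec:impl}. W.h.p.\ it estimates $w(\partial S)$ within a factor $1\pm\delta$ for every candidate $S$ of $F$.

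\begin{algorithm}[H]
\caption{Approximating the minimum cut by growing forests}\label{alg:main}
\begin{algorithmic}[1]
\FOR{$p=2^{-i}$, where $i=0,1,\dots,\lceil\log_2(2nW/\delta)\rceil$}
  \STATE $F_1,\dots,F_k\leftarrow\emptyset$
  \FOR{$t=1,\dots,\lceil 8k/\delta\rceil$}
    \STATE Draw a \emph{batch} $B$ that contains each $e\in E$ independently with probability $\min\{1,p\,w(e)\}$.
    \FOR{$j=1,\dots,k$}
      \STATE Call $\Test(F_j)$.
      \STATE\label{line:grow} Choose a maximal set $A\subseteq B\setminus F_j$ such that $F_j\cup A$ is a forest.
      \STATE $F_j\leftarrow F_j\cup A$ and $B\leftarrow B\setminus A$
    \ENDFOR
  \ENDFOR
\ENDFOR
\STATE Output the candidate with the smallest estimate over all calls to $\Test$.
\end{algorithmic}
\end{algorithm}

An edge may be drawn in several batches, but each draw goes to at most one forest. As $1\le\lambda<nW$, one of the values of $p$ satisfies $\delta/4<p\lambda\le\delta/2$.

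\begin{lemma}\label{lem:light}
In the iteration with $\delta/4<p\lambda\le\delta/2$, w.h.p.\ some tested forest has a light candidate.
\end{lemma}

\begin{proof}
Put $q=\rho^4p\lambda/2$ and $\tau=\lfloor 2k/(\rho p\lambda)\rfloor$. Since $\tau<8k/\delta$, the forests present after each of $0,1,\dots,\tau$ batches are all tested. The number rounded down in $\tau$ is at least $\rho/\delta$, so rounding loses at most a factor $\rho$. Thus
\begin{equation}\label{eq:tau}
\tau p\lambda\le 2k/\rho\qquad\text{and}\qquad q\tau\ge\rho^2k .
\end{equation}

\emph{One batch.} Let $M_j=\sum_{i\le j}(n-1-|F_i|)$ be the number of edges still missing from the first $j$ forests, with $M_0=0$. Then $F_j$ has $M_j-M_{j-1}+1$ components. Condition on the past, and suppose that no forest currently has a light component. We claim that the value $M_j'$ after the next batch satisfies
\begin{equation}\label{eq:step}
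\E[M_j']\le M_j-q\,(M_j-M_{j-1}).
\end{equation}
This is clear if $F_j$ is connected. Otherwise, each component $S$ of $F_j$ has $p\,w(\partial S)\ge z$, where $z=\rho^5p\lambda\le\delta$. So the batch contains an edge of $\partial S$ with probability at least
\[
1-e^{-z}\ \ge\ \frac z{1+z}\ \ge\ \frac z\rho\ =\ 2q .
\]
When it does, one of $F_1,\dots,F_j$ takes an edge of $\partial S$. Indeed, if no earlier forest takes one, then such an edge is offered to $F_j$, and the maximality of $A$ forces $F_j$ to take one. An edge lies in $\partial S$ for at most two components $S$ of $F_j$. Hence the expected number of edges taken by $F_1,\dots,F_j$ is at least $q$ times the number of components of $F_j$. This proves~\eqref{eq:step}.

\emph{Many batches.} Let $\Phi_t$ be the value of $\sum_{j=1}^k\rho^{-j}M_j$ after $t$ batches, except that $\Phi_t=0$ if a light component has appeared by then. Since $\sum_{j=1}^k\rho^{-j}M_{j-1}\le\rho^{-1}\sum_{j=1}^k\rho^{-j}M_j$, inequality~\eqref{eq:step} gives
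\[
\E[\Phi_{t+1}]\le(1-q+q/\rho)\,\E[\Phi_t]=(1-\delta q/\rho)\,\E[\Phi_t].
\]
We have $\Phi_0\le nk^2$. By Markov's inequality and~\eqref{eq:tau},
\[
\Pr[\Phi_\tau\ge\rho^{-k}]\ \le\ \rho^k\cdot nk^2e^{-\delta q\tau/\rho}\ \le\ nk^2e^{\delta k-\delta\rho k}\ =\ nk^2e^{-\delta^2k}.
\]
So w.h.p.\ $\Phi_\tau<\rho^{-k}$. In that case either a light component has appeared, and we are done, or $M_k=0$ and all $k$ forests are spanning trees.

\emph{The minimum cut.} Fix a minimum cut $\partial S^*$. Let $X$ count the draws of its edges in the first $\tau$ batches. By~\eqref{eq:tau}, $\E[X]\le2k/\rho$, so $\Pr[X\ge2k]\le e^{-\delta^2k/3}$. If $X<2k$ and all $k$ forests are spanning trees, then some $F_j$ contains exactly one edge $e$ of $\partial S^*$. Then $S^*$ is a component of $F_j-e$, so it is a light candidate. A union bound over the two failure events completes the proof.
\end{proof}

Algorithm~\ref{alg:main} makes polynomially many calls to $\Test$, so w.h.p.\ all its estimates are accurate. By Lemma~\ref{lem:light}, w.h.p.\ its output then has weight at most
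\[
\frac{1+\delta}{1-\delta}\,\rho^5\lambda\ \le\ \rho^8\lambda\ =\ (1+\epsilon)\lambda .
\]

\subsection{Distributed Implementation}\label{sec:impl}

We use two standard facts. First, a breadth-first search tree can be built in $O(D)$ rounds. On it, a global sum, minimum or maximum takes $O(D)$ rounds, and any $L$ messages can be delivered to all vertices in $O(D+L)$ rounds~\cite{Peleg}. In particular, we may assume that all vertices know $n$, the largest weight $W$, and $D$ within a factor of $2$. Second, for any $O(\log n)$-bit edge costs, a minimum spanning tree can be computed in $O(D+\sqrt n\log^*n)$ rounds, with every vertex learning its incident tree edges~\cite{KP98}.

A batch is drawn in one round, with one endpoint deciding for each edge. For Line~\ref{line:grow}, give cost $0$ to the edges of $F_j$, cost $1$ to those of $B\setminus F_j$, and cost $2$ to the rest, breaking ties by identifiers. The edges of cost $1$ in the minimum spanning tree form a valid set $A$.

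It remains to implement $\Test$. For numbers $x(v)$ at the vertices, write $x(S)=\sum_{v\in S}x(v)$. The next lemma is proved in Section~\ref{sec:sums}.

\begin{lemma}\label{lem:sums}
Suppose that each vertex $v$ knows an $O(\log n)$-bit integer $x(v)$ and its incident edges in a forest $F\subseteq E$. In $O(D+\sqrt n\log n)$ rounds, w.h.p.\ every vertex $v$ learns $x(S)$ for its component $S$ in $F$, and also for its component $S$ in $F-e$, for each $e\in F$ incident to $v$.
\end{lemma}

\begin{algorithm}[H]
\caption{$\Test(F)$. Here $r=\lceil8/\delta^2\rceil$, and $\ell=\Theta(\log n)$ is odd.}\label{alg:test}
\begin{algorithmic}[1]
\FOR{$i=1,\dots,r\ell$}
  \STATE For each $e\in E$, the endpoint with the smaller identifier draws a sum $s(e)$ of $w(e)$ independent uniform signs $\pm1$. It keeps $s(e)$ and sends $-s(e)$ to the other endpoint.
  \STATE Each vertex $v$ lets $x_i(v)$ be the total of the numbers it kept or received.
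  \STATE Compute $x_i(S)$ for all the sets $S$ in Lemma~\ref{lem:sums}.
\ENDFOR
\STATE For each such $S$, split the numbers $x_i(S)^2$ into $\ell$ groups of size $r$. The estimate for $S$ is the median of the group averages. Discard $S$ if its estimate is $0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:test}
W.h.p.\ $\Test(F)$ retains exactly the candidates of $F$, and the estimate for each candidate $S$ lies between $(1-\delta)\,w(\partial S)$ and $(1+\delta)\,w(\partial S)$.
\end{lemma}

\begin{proof}
An edge inside $S$ contributes $s(e)-s(e)=0$ to $x_i(S)$. So $x_i(S)$ is a sum of $N=w(\partial S)$ independent uniform signs. For $S=V$ the estimate is $0$, and the set is discarded. For a candidate we have $N>0$, and $x_i(S)^2$ has mean $N$ and variance $2N^2-2N$. By Chebyshev's inequality, a group average differs from $N$ by more than $\delta N$ with probability at most $2/(r\delta^2)\le1/4$. The median does so only if at least half of the groups do, which has probability at most $e^{-\ell/12}$. Now take a union bound over the at most $3n$ candidates.
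\end{proof}

Each estimate is a polynomially bounded multiple of $1/r$, so it fits in $O(\log n)$ bits. A vertex $v$ that holds an estimate names the candidate by the number of the call, its own identifier, and the deleted edge $e$, if there is one. At the end, one global minimum computation announces the winning name. The vertices, which remember their edges in each tested forest, then apply Lemma~\ref{lem:sums} once more. They use the winning forest with $e$ deleted, and set $x(v)=1$ and $x=0$ elsewhere. The vertices whose component has sum $1$ form the output set.

\subsection{Computing the Sums}\label{sec:sums}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Mark each edge of $F$ independently with probability $1/\sqrt n$. Call the components of the unmarked part of $F$ \emph{pieces}, and let $L=\lceil c\sqrt n\ln n\rceil$. A forest contains at most $n^2$ paths, and a path with $L$ edges avoids all marks with probability at most $n^{-c}$. Together with the Chernoff bound, this shows that w.h.p.\ every piece has diameter less than $L$ and at most $L$ edges are marked.

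In $O(L)$ rounds, each piece floods its smallest identifier, which names and roots the piece. It then adds up $x$ from the leaves to the root and sends the total back down. For each marked edge, one endpoint broadcasts the edge together with the names and totals of the two pieces it joins. This takes $O(D+L)$ rounds. Every vertex now knows how the pieces are joined in $F$; a piece that meets no marked edge is itself a component. So every vertex can compute the sum over its component of $F$, and the sums on both sides of every marked edge.

For the unmarked edges, each vertex $u$ increases $x(u)$ by the sum on the far side of each marked edge at $u$. Each piece again adds up its values from the leaves to the root, in $O(L)$ rounds. The value that a vertex $v$ sends to its parent along an edge $e$ is then the original sum over the component of $v$ in $F-e$. The parent obtains the sum on its own side by subtracting this value from the sum over its component of $F$.
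\end{proof}

\subsection{Running Time}

Algorithm~\ref{alg:main} tries $O(\log n)$ values of $p$. For each, it draws $O(k/\delta)$ batches and offers every batch to $k$ forests. The body of the innermost loop therefore runs
\[
O(k^2\delta^{-1}\log n)=O(\epsilon^{-5}\log^3n)
\]
times. Each run computes one minimum spanning tree and applies Lemma~\ref{lem:sums} $r\ell=O(\epsilon^{-2}\log n)$ times. We stop every application when its allotted rounds are over; w.h.p.\ all of them succeed, as there are polynomially many. The total number of rounds is
\[
O\big(\epsilon^{-7}\log^4n\,(D+\sqrt n\log n)\big),
\]
which is within Su's bound of $O(\epsilon^{-17}\log^{11}n\,(D+\sqrt n\log^*n))$. This proves Theorem~\ref{thm:main}.

\begin{remark}
We called $\Test$ on every forest in order to treat all candidates alike. The proof of Lemma~\ref{lem:light} deletes an edge only from spanning trees, and these never change again. So for each $p$ it suffices to call $\Test$ on the $k$ final forests, provided that the components of the intermediate forests are weighed separately. This can be done exactly. The proof of Lemma~\ref{lem:sums} also tells each vertex the smallest identifier in its component. After comparing these with its neighbors, $v$ sets $x(v)$ to the weight of its edges to other components, and one more application of the lemma gives $w(\partial S)$ for every component $S$. The time becomes $O(\epsilon^{-5}\log^3n\,(D+\sqrt n\log n))$. This is the bound of~\cite{NS14} with $\log n$ in place of $\log^*n$.
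\end{remark}

\end{document}
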